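# Sharp regularity and the singular set of almost minimizing $G$-chains in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Pauw and Züst proved that an almost mass minimizing rectifiable $m$-chain in Hilbert space has a dense regular set when the set of norms of its coefficient group is discrete and closed. They also proved that the singular set is $\mathcal H^m$-null when all nonzero coefficients have norm 1. We show that in the latter case, and for many other groups, the singular set is $(m-1)$-rectifiable with locally finite $\mathcal H^{m-1}$ measure. Modulo 2 the same holds with $m-2$. We also prove dense regularity for every discrete group, with the optimal Hölder exponent. The two dimensions, the exponent and the discreteness hypothesis are all sharp.

## 1. Introduction

Let $X$ be a separable real Hilbert space, $1\le m<\dim X$, and $G$ a complete normed Abelian group. Let $T\in\mathcal R_m(X;G)$ be a rectifiable chain [DH1], and let $U\subset X\setminus\operatorname{spt}\partial T$ be open. Balls $B(x,r)$ are closed.

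Given a continuous nondecreasing $\xi:(0,1]\to[0,\infty)$, we call $T$ **$\xi$-minimal in $U$** if each point of $U$ has a neighbourhood in which
$$\mathbf M(T\llcorner B)\le(1+\xi(r))\,\mathbf M(T\llcorner B+S)\tag{1}$$
for every ball $B=B(x,r)$ and every cycle $S\in\mathcal R_m(X;G)$ supported in $B$.

Put $\Sigma=U\cap\operatorname{spt}T$, and let $\Theta(x)$ be the $m$-density of $\mu=\|T\|$ at $x$. Let $\mathrm{Reg}$ be the set of points near which $\Sigma$ is an embedded $m$-dimensional $C^1$ submanifold, and let $\mathrm{Sing}=\Sigma\setminus\mathrm{Reg}$.

### Previous results

In Hilbert space, Ambrosio, De Lellis and Schmidt [ADS] proved that Reg is dense for minimizing integral currents. For $\xi=cr^\alpha$, De Pauw and Züst [DZ, Theorems 1.1 and 5.13] proved the following.

* If $\{\|g\|:g\in G\}$ is discrete and closed, a dense open subset of $\Sigma$ is a $C^{1,\beta}$ manifold, where $\beta=\min\{\alpha,\alpha_0(m)\}/(8(m+2))$ and $\alpha_0(m)<1$.
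* If $\|g\|=1$ for all $g\neq0$, then $\mathcal H^m(\mathrm{Sing})=0$.

I know of no stronger estimate on Sing in infinite dimensions for general $m$.

More is known in $\mathbb R^n$. Almost minimizing integral currents were treated by Bombieri [Bo], and with the optimal exponent by Duzaar and Steffen [DS]. For minimizers modulo 2, Federer [Fe] proved $\dim\mathrm{Sing}\le m-2$ and Simon [Si] proved rectifiability. Naber and Valtorta [NV] proved rectifiability and packing bounds for the singular strata of varifolds with bounded mean curvature. For groups with compact balls, White [Wh] showed that $\varepsilon$-regularity near a plane of multiplicity $g\ne0$ holds exactly when the **gap**
$$\gamma(g)=\inf\{\|a\|+\|b\|-\|g\|:\ a+b=g,\ a\ne0,\ b\neq0\}$$
is positive. Here $\inf\emptyset=\infty$. White's notion of almost minimality forces bounded mean curvature, which (1) does not.

### Results

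Call $G$ **discrete** if $\inf_{g\ne0}\|g\|>0$. Define the set of critical densities
$$\mathcal C_G=\{\theta\in\mathbb R:\ \text{there are }g_j\neq0\text{ with }\|g_j\|\to\theta\text{ and }\gamma(g_j)\to0\}.$$

**Theorem.** *Let $G$ be discrete, and let $T$ be $\xi$-minimal in $U$ with $\int_0^1\sqrt{\xi(r)}\,\frac{dr}r<\infty$.*

**(a)** *$\mathrm{Reg}$ is open and dense in $\Sigma$, and it is exactly the set of continuity points of $\Theta|_\Sigma$. If $\xi=cr^\alpha$ with $0<\alpha<2$, then $\mathrm{Reg}$ is of class $C^{1,\alpha/2}$.*

**(b)** *If $\gamma(g)>0$ for all $g\neq0$, then $\mathcal H^m(\mathrm{Sing})=0$.*

**(c)** *Put $k=m-2$ if $G=\mathbb Z_2$ or $G=(\mathbb Z,|\cdot|)$, and $k=m-1$ otherwise. Then $\{x\in\mathrm{Sing}:\Theta(x)\notin\mathcal C_G\}$ is countably $k$-rectifiable. Every $x_*\in\Sigma$ with $\Theta(x_*)<\inf\mathcal C_G$ has a neighbourhood in which $\mathrm{Sing}$ can be covered by $C\rho^{-k}$ balls of radius $\rho$, for all $0<\rho\le1$.*

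Rectifiability is understood up to $\mathcal H^k$-null sets. For $k=-1$ the sets in question are empty.

**Corollary 1.** *For $T$ as in the Theorem, suppose $\mathcal C_G=\emptyset$; this holds if $\|g\|=1$ for all $g\ne0$. Then $\mathrm{Sing}$ is countably $(m-1)$-rectifiable and has locally finite $\mathcal H^{m-1}$ measure. For $G=\mathbb Z_2$ the same holds with $m-2$.*

This also covers $\mathbb Z$ with the norm $|g|^p$, $0<p<1$. It covers $\mathbb R$ with $\|g\|=1+|g|$ for $g\neq0$, to which [DZ] does not apply.

**Corollary 2.** *If closed balls of $G$ are compact, exactly one of the following holds for almost minimizers with power gauges $\xi=cr^\alpha$.*

1. *$G$ is not discrete, and $\mathrm{Reg}$ can be empty while $\Sigma\ne\emptyset$.*
2. *$G$ is discrete and $\|a+b\|=\|a\|+\|b\|$ for some nonzero $a,b$. Then $\mathrm{Reg}$ is always dense, but $\mathcal H^m(\mathrm{Sing})$ can be positive.*
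3. *$G$ is discrete and there are no such $a,b$. Then $\mathrm{Sing}$ is always countably $(m-1)$-rectifiable with locally finite $\mathcal H^{m-1}$ measure.*

In case 3 the balls of $G$ are finite, so $\mathcal C_G=\emptyset$. The examples for cases 1 and 2 are in Section 8.

For $G=\mathbb Z$ one has $\mathcal C_G=\{2,3,\dots\}$, and (c) makes no claim at those densities. For exact minimizers in $\mathbb R^n$ they are covered by Almgren's theorem [Al]; see also the recent preprint [O] on stationary integral varifolds in $\mathbb R^n$. By case 2, no such result holds under (1). I do not prove Almgren's theorem for exact minimizers in Hilbert space.

### Method

Two arguments appear to be new.

The first improves flatness by Taylor expansion of an approximate mean value formula (Section 4). It replaces the epiperimetric inequality of [DZ]. The weighted monotonicity formula behind it is classical, and is used differently in [DGS].

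The second obtains the packing bound from an entropy computation for a Gaussian channel (Section 6). It replaces the covering argument of [NV].

I also use cone splitting as in [CN], the estimate of distances to planes by density drops as in [NV], White's projection argument for the gap, and an induction on scales in the spirit of [DZ, Wh].

## 2. Preliminaries

We identify a subspace $P$ with the orthogonal projection onto it, and write $P^\perp=I-P$. We use the following standard facts from [DH1, DH2]; see also [DZ, §2].

* **Structure.** We have $\mu=\|\mathbf g\|\,\mathcal H^m\llcorner M$, where $M$ is countably rectifiable and $\mathbf g\ne0$ on $M$, and $\operatorname{spt}T=\operatorname{spt}\mu$. After discarding a null set, each $y\in M$ has an approximate tangent plane $\tau_y$, and $\Theta(y)=\|\mathbf g(y)\|$.
* **Push-forward.** Lipschitz push-forward commutes with $\partial$. The coefficient of $f_\#T$ at almost every point is the signed sum of the coefficients at its preimages. Hence $\mathbf M(f_\#T)$ is at most the $\mu$-integral of the tangential Jacobian.
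* **Slicing.** Almost all slices by a 1-Lipschitz function are rectifiable, and their masses integrate to at most $\mathbf M(T)$.
* **Homotopy.** Let $Z$ be a compactly supported rectifiable $(m-1)$-cycle and let $f_0,f_1$ be Lipschitz. The affine homotopy gives a rectifiable $J$ with $\partial J=f_{1\#}Z-f_{0\#}Z$, supported on the segments $[f_0(y),f_1(y)]$, $y\in\operatorname{spt}Z$. It satisfies $\mathbf M(J)\le C\sup_{\operatorname{spt}Z}|f_1-f_0|\,\mathbf M(Z)$, with $C$ depending on $m$ and the Lipschitz constants.
* **Constancy.** An $m$-chain in an $m$-plane has constant coefficient on any connected open set that misses its boundary. In particular a compactly supported $m$-cycle in an $m$-plane is zero.

In Sections 2–7 we assume the hypotheses of the Theorem. Put $\sigma=\sqrt\xi$ and $\Omega(r)=\int_0^r\sigma(s)\frac{ds}s$.

By [DZ, Lemma 5.2], $\exp\big(m\int_0^r\xi(s)\frac{ds}s\big)\,r^{-m}\mu(B(x,r))$ is nondecreasing for small $r$, locally uniformly in $x$. So $\Theta$ exists and is upper semicontinuous. Since $M\cap U$ is dense in $\Sigma$, we get $\Theta\ge\inf_{g\neq0}\|g\|>0$ on $\Sigma$.

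The Theorem is local. We may therefore shrink $U$ so that it has positive distance from $\operatorname{spt}\partial T$, and so that every ball $B(x,r)\subset U$ satisfies (1), $\sigma(r)+\Omega(r)\le\frac12$, and
$$\Lambda^{-1}r^m\le\mu(B(x,r))\le\Lambda r^m\qquad\text{if }x\in\Sigma.\tag{2}$$
Constants $c,C$ depend only on $m$ and $\Lambda$ unless indicated. When we rescale a ball, $\xi,\sigma,\Omega$ are still evaluated at the original radius.

Call $B(x,r)$ **admissible** if $x\in\Sigma$ and $B(x,100r)\subset U$. For such a ball and $s\le r$, (2) gives:
$$\text{an $s$-separated subset of }\Sigma\cap B(x,r)\text{ has at most }C(r/s)^m\text{ points.}\tag{3}$$
In particular $\Sigma\cap B(x,r)$ is compact.

Let $x\in\Sigma$, and let $A\subset B(x,r)\subset U$ be Borel. If a rectifiable chain $T'$ is supported in $B(x,r)$ and $\partial T'=\partial(T\llcorner A)$, then (1) with $S=T'-T\llcorner A$ gives
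$$\mu(A)\le\mathbf M(T')+C\xi(r)r^m.\tag{4}$$

Let $Y$ be a Lipschitz $C^1$ vector field vanishing outside $B(x,r)$. Then
$$\Big|\int\operatorname{div}_\tau Y\,d\mu\Big|\le C\sigma(r)\,r^m\operatorname{Lip}Y.\tag{5}$$
Indeed, suppose $\operatorname{Lip}Y=1$ and $|t|\le\frac12$. The map $\mathrm{id}+tY$ sends the ball into itself, and its tangential Jacobian is at most $1+t\operatorname{div}_\tau Y+Ct^2$. So (4) gives $-t\int\operatorname{div}_\tau Y\,d\mu\le C(\xi(r)+t^2)r^m$. Let $|t|\to\sigma(r)$.

Let $\varphi(t)=c_m(1-t)_+^3$, normalized by $\int_{\mathbb R^m}\varphi(|y|^2)dy=1$, and put $\varphi_{z,r}(y)=\varphi(|y-z|^2/r^2)$. Define
$$\Theta(z,r)=r^{-m}\!\int\varphi_{z,r}\,d\mu,\qquad \mathbf b(z,r)=r^{-m}\!\int\varphi_{z,r}(y)\,(y-z)\,d\mu(y),$$
$$D(z,r)=\frac2{r^{m+2}}\int\Big|\varphi'\Big(\frac{|y-z|^2}{r^2}\Big)\Big|\,|\tau_y^\perp(y-z)|^2d\mu(y),\qquad W(z,r)=\int_0^rD(z,s)\frac{ds}s,$$
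$$q_{x,r}(v)=\frac1{r^m}\int_{B(x,r)}|\tau_y^\perp v|^2d\mu(y),\qquad e_{x,r}(z)=\frac1{r^{m+2}}\int_{B(x,r)}|\tau_y^\perp(y-z)|^2d\mu(y),$$
and $E(z,r)=e_{z,r}(z)$. The definitions give
$$q_{x,r}(z-z')\le2r^2\big(e_{x,r}(z)+e_{x,r}(z')\big),\tag{6}$$
$$e_{x,r}(z)\le N^{m+2}E(z,Nr)\qquad\text{if }N\ge1+|z-x|/r.\tag{7}$$

**Lemma 1.** *Let $z\in\Sigma$ and $B(z,2r)\subset U$.*

1. *$|W(z,r)-\Theta(z,r)+\Theta(z)|\le C\Omega(r)$.*
2. *$E(z,r)+\int_0^rE(z,s)\frac{ds}s\le CW(z,2r)\le C$.*
3. *If $|P^\perp(y-z)|\le h$ on $\Sigma\cap B(z,r)$, then $|P^\perp\mathbf b(z,r)|\le hW(z,r)+Cr\sigma(r)$.*

*Proof.* Take $z=0$, and evaluate $\varphi$, $\varphi'$ and $\Phi(t)=-\int_t^\infty\varphi$ at $|y|^2/s^2$. We have $\operatorname{div}_\tau(\varphi y)=m\varphi+2\varphi'|\tau y|^2/s^2$. Therefore
$$s\,\partial_s\Theta(0,s)=D(0,s)-s^{-m}\int\operatorname{div}_\tau(\varphi y)\,d\mu.$$
Since $\Theta(0,s)\to\Theta(0)$ as $s\to0$, (5) gives part 1.

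Part 2 follows because $E(0,s)\le CD(0,s')$ for $\frac32s\le s'\le2s$.

For part 3, take a unit vector $u\perp P$ and put $Y=\varphi\langle u,y\rangle y-\frac12s^2\Phi u$. Then $\operatorname{Lip}Y\le Cs$. In the divergence the two terms $\pm\varphi\langle u,\tau y\rangle$ cancel, which leaves
$$\operatorname{div}_\tau Y=\langle u,y\rangle\big(m\varphi+2\varphi'|\tau y|^2/s^2\big).$$
Hence
$$s\,\partial_s\langle u,\mathbf b(0,s)\rangle=\frac2{s^{m+2}}\int\langle u,y\rangle|\varphi'|\,|\tau^\perp y|^2d\mu-s^{-m}\int\operatorname{div}_\tau Y\,d\mu.$$
The right side is at most $hD(0,s)+Cs\sigma(s)$ in absolute value. Integrate against $ds/s$, using $\mathbf b(0,s)\to0$ as $s\to0$. ∎

## 3. Flat balls

For an $m$-plane $P$ put
$$\beta(x,r,P)=r^{-1}\sup_{y\in\Sigma\cap B(x,r)}|P^\perp(y-x)|,\qquad\beta(x,r)=\inf_P\beta(x,r,P).$$

**Lemma 2.** *Let $B(x,r)$ be admissible and $z\in B(x,r)$. Each of the following implies $\beta(x,r/2,P)\le C\eta^{1/(m+2)}$.*

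1. *$\int_{B(x,r)}|P^\perp(y-z)|^2d\mu(y)\le\eta r^{m+2}$.*
2. *$e_{x,r}(z)\le\eta$, and $q_{x,r}(v)\le\eta|v|^2$ for all $v\in P$.*

*Proof.* Assume $r=1$. In case 1, let $y\in\Sigma\cap B(x,\frac12)$ and $d=|P^\perp(y-z)|\le2$. Integrating over $B(y,d/4)$ and using (2) gives $d^{m+2}\le C\eta$. Apply this to both $y$ and $x$.

Case 2 reduces to case 1, because $|P^\perp(y-z)|\le|\tau_y^\perp(y-z)|+2\|P^\perp\tau_y\|_{HS}$ and
$$\|P^\perp\tau_y\|_{HS}^2=m-\operatorname{tr}(P\tau_y)=\|\tau_y^\perp P\|^2_{HS}.\qquad∎$$

Call $B(x,r)$ **$(\delta,P)$-flat** if it is admissible, $r\le\delta$ and $\beta(x,r,P)\le\delta$. Suppose $\delta\le1/100$. The boundary of $T\llcorner B(x,r)$ is supported in $\Sigma\cap\partial B(x,r)$. So $P_\#(T\llcorner B(x,r))$ has a constant coefficient on the open disc of radius $(1-\delta)r$ about $Px$. We call this coefficient the **multiplicity** $g(x,r,P)$. It is defined up to sign.

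Put $\kappa(\delta)=\sqrt\delta+\xi(\delta)+\Omega(\delta)$, which tends to $0$ with $\delta$.

**Lemma 3.** *There is $\delta_*\in(0,1/100]$ with the following property. Let $B(x,r)$ be $(\delta,P)$-flat with $\delta\le\delta_*$. Put $g=g(x,r,P)$ and $\Delta=P\cap B(Px,r/2)$.*

1. *$\big|\Theta(z,r/4)-\|g\|\big|\le C\kappa(\delta)$ for all $z\in\Sigma\cap B(x,r/4)$.*
2. *$g\neq0$ and $\Delta\subset P(\Sigma\cap B(x,r))$.*
3. *If $\gamma(g)>0$, then outside a set of measure at most $C\kappa(\delta)r^m/\gamma(g)$, each point of $\Delta$ is the projection of some $y\in\Sigma\cap B(x,r)$ with $\Theta(y)\ge\|g\|$.*
4. *If $B(x,r/2)$ is $(\delta,Q)$-flat, then $g(x,r/2,Q)=\pm g$.*

*Proof.* Take $x=0$ and $r=1$. Put $A_s=\{y\in B(0,1):|Py|\le s\}$ and $\Delta_s=P\cap B(0,s)$. By slicing, there is $s\in(\frac12,\frac12+\sqrt\delta)$ for which $Z=\partial(T\llcorner A_s)$ is rectifiable with $\mathbf M(Z)\le C/\sqrt\delta$.

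We have $P_\#(T\llcorner A_s)=g[\![\Delta_s]\!]$. The homotopy from $P$ to the identity gives a chain $J$ in $B(0,1)$ with $\partial J=Z-P_\#Z$ and $\mathbf M(J)\le C\sqrt\delta$. Applying (4) with $T'=g[\![\Delta_s]\!]+J$ gives
$$\mu(A_s)\le\|g\|\mathcal H^m(\Delta_s)+C\kappa(\delta).\tag{8}$$
Thus the nonnegative measure $P_\#(\mu\llcorner A_s)-\|g\|\mathcal H^m\llcorner\Delta_s$ has mass at most $C\kappa(\delta)$. For $y\in\Sigma\cap A_s$ and $z$ as in part 1, the numbers $|y-z|^2$ and $|P(y-z)|^2$ differ by at most $4\delta^2$. This proves part 1.

Since $\Theta(0,\frac14)\ge c$, we get $g\neq0$ if $\delta_*$ is small. The compact set $P(\Sigma\cap B(0,1))$ contains the support of $g[\![\Delta_s]\!]$. This proves part 2.

For almost every $w\in\Delta_s$, the fibre $M\cap A_s\cap P^{-1}(w)$ is finite and its signed coefficients add up to $g$. Let $n(w)\ge\|g\|$ be the sum of their norms. By the area formula and (8),
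$$\int_{\Delta_s}(n-\|g\|)\,d\mathcal H^m\le C\kappa(\delta).$$
Suppose all points of the fibre have density less than $\|g\|$. Then any one signed coefficient $a$ differs from $0$ and from $g$. So $n(w)\ge\|a\|+\|g-a\|\ge\|g\|+\gamma(g)$. This proves part 3.

For part 4, choose $t\in(\frac25,\frac12)$ such that $T''=T\llcorner B(0,t)$ has rectifiable boundary. Near $0$, the chains $P_\#T''$ and $Q_\#T''$ have coefficients $g$ and $g(0,\frac12,Q)$. On $\operatorname{spt}\partial T''$ we have $|Py|\ge\frac25-\delta$ and $|Py-PQy|\le\delta$. By homotopy and constancy, $P_\#T''$ and $P_\#Q_\#T''$ agree near $0$. Since $g\neq0$, the map $P|_Q$ has rank $m$. It is therefore a linear isomorphism onto $P$, and the two coefficients agree up to sign. ∎

## 4. Regularity and the optimal exponent

Fix $\vartheta\in(0,1)$, with $\vartheta>\alpha/2$ in the case $\xi=cr^\alpha$, $\alpha<2$.

**Proposition 4.** *There is $\varepsilon_0>0$ such that every $x\in\Sigma$ with*
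$$\liminf_{\Sigma\ni z\to x}\Theta(z)>\Theta(x)-\varepsilon_0$$
*is regular. If $\xi=cr^\alpha$ with $\alpha<2$, then $\Sigma$ is $C^{1,\alpha/2}$ near such an $x$.*

*Proof.* By Lemma 1(1) and the continuity of $\Theta(\cdot,r_1)$, for some small $r_1$ we have $W(z,r_1)\le\varepsilon_0$ for all $z\in\Sigma$ near $x$. Since $W$ increases with the radius, there is an admissible ball $B(x,r)$ with
$$W(z,r)\le\varepsilon_0\qquad\text{for all }z\in\Sigma\cap B(x,r).$$
From now on let $z\in\Sigma\cap B(x,r/2)$.

*Step 1: flatness at all scales.* Let $s\le r/4$. By (7) and Lemma 1(2), $e_{z,s}(z')\le C\varepsilon_0$ for all $z'\in\Sigma\cap B(z,s)$. Integrate in $z'$ and use Fubini's theorem. We find $y\in M\cap B(z,s)$ with
$$\int_{B(z,s)}|\tau_y^\perp(z'-y)|^2d\mu(z')\le C\varepsilon_0s^{m+2}.$$
By Lemma 2(1), $\beta(z,s)\le\varepsilon_1:=C\varepsilon_0^{1/(m+2)}$ for all $s\le r/8$.

*Step 2: improvement of flatness.* Let $s\le r/8$, and rescale $B(z,s)$ to $B(0,2)$. For an $m$-plane $P$ put $h=2\beta(0,2,P)$. Define, for **all** $w\in B(0,\frac12)$,
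$$F(w)=\frac{\int\varphi_{w,1}(y)\,P^\perp y\,d\mu(y)}{\int\varphi_{w,1}\,d\mu}.$$
The denominator is at least $c$ by (2), and $\varphi$ is $C^2$. Hence $\|DF\|+\|D^2F\|\le Ch$.

For $w\in\Sigma\cap B(0,\frac12)$, Lemma 1(3) gives the approximate mean value formula
$$|F(w)-P^\perp w|=\frac{|P^\perp\mathbf b(w,1)|}{\Theta(w,1)}\le C\big(\varepsilon_0h+\sigma(s)\big).\tag{9}$$

Let $\lambda\le\frac14$ and $w\in\Sigma\cap B(0,2\lambda)$. Use (9) at $w$ and at $0$, Taylor's formula for $F$, and $|DF(0)P^\perp w|\le Ch^2$. This gives
$$|P^\perp w-DF(0)Pw|\le C(\lambda^2+\varepsilon_0+h)h+C\sigma(s).$$
The left side bounds the distance from $w$ to the graph of the linear map $DF(0)|_P:P\to P^\perp$. Taking the infimum over $P$, we obtain
$$\beta(z,\lambda s)\le C\Big(\lambda+\frac{\varepsilon_0+\varepsilon_1}\lambda\Big)\beta(z,s)+\frac C\lambda\sigma(s).$$
Choose first $\lambda$ and then $\varepsilon_0$ so that the coefficient of $\beta(z,s)$ is at most $\lambda^\vartheta$. In the rest of this proof, constants may depend on $\lambda$.

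*Step 3: iteration.* Put $s_j=\lambda^jr/8$, $\beta_0=\varepsilon_1$ and $\beta_{j+1}=\lambda^\vartheta\beta_j+C\sigma(s_j)$. Then $\beta(z,s_j)\le\beta_j$. The Dini condition gives $\sum\beta_j<\infty$. If $\xi=cr^\alpha$, then $\beta_j=O(s_j^{\alpha/2})$, because $\vartheta>\alpha/2$.

Choose planes $P_{z,j}$ with $\beta(z,s_j,P_{z,j})\le2\beta_j$. For large $j$, uniformly in $z$, Lemma 3(2) applies. So every point $z+v$ with $v\in P_{z,j}$ and $|v|\le s_j/2$ lies within $2\beta_js_j$ of $\Sigma\cap B(z,s_j)$. Since $\|P-Q\|=\|P^\perp Q\|$ for $m$-planes [DZ, Lemma 2.1], it follows that
$$\|P_{z,j}-P_{z,j+1}\|\le C(\beta_j+\beta_{j+1}),\qquad\|P_{z,j}-P_{z',j}\|\le C\beta_j\quad\text{if }|z-z'|\le s_j/4.$$
Thus $P_{z,j}$ converges to a plane $P_z$. For $s_{j+1}<4|z-z'|\le s_j$ we get
$$\|P_z-P_{z'}\|+\frac{|P_z^\perp(z'-z)|}{|z'-z|}\le C\sum_{i\ge j}\beta_i.\tag{10}$$

By (10), for small $s$ the set $\Sigma\cap B(x,s)$ is a Lipschitz graph over a subset of $P_x$, and $B(x,s)$ is $(\delta_*,P_x)$-flat. By Lemma 3(2) that subset contains a disc about $P_xx$. By (10) again, the graph is differentiable with tangent plane $P_z$ at $z$, and $P_z$ is continuous in $z$. If $\xi=cr^\alpha$, the right side of (10) is $O(|z-z'|^{\alpha/2})$. ∎

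**Proof of (a).** Each nonempty relatively open $O\subset\Sigma$ contains a point $x$ with $\Theta(x)<\inf_O\Theta+\varepsilon_0$. This point is regular by Proposition 4, so Reg is dense. It is open by definition. Continuity points of $\Theta|_\Sigma$ are regular by the same proposition.

Conversely, let $x\in\mathrm{Reg}$ have tangent plane $P$. Small balls about $x$ are $(\delta_*,P)$-flat, and near $x$ the projection $P$ is a diffeomorphism of $\Sigma$ onto an open subset of $P$. Hence $\mu=\|g(x,r,P)\|\,\mathcal H^m\llcorner\Sigma$ near $x$, for small $r$. So $\Theta$ is constant on $\Sigma$ near $x$. In particular Proposition 4 applies at every regular point, which gives the exponent $\alpha/2$. ∎

## 5. Flat balls with a gap are regular

**Proposition 5.** *For each $\gamma_0>0$ there is $\delta_0>0$ such that, if $B(x,r)$ is $(\delta_0,P)$-flat and $g=g(x,r,P)$ satisfies $\gamma(g)\ge\gamma_0$, then $x\in\mathrm{Reg}$.*

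*Proof.* First fix $\delta\le\delta_*$ so small that the following holds. In a $\delta$-flat ball of radius $s$ whose multiplicity has gap at least $\gamma_0$, the exceptional set of Lemma 3(3) contains no disc of radius $s/(100m)$. We will take $\delta_0\le\delta/32$ much smaller.

The set
$$A=\{z\in\Sigma\cap B(x,r/4):\Theta(z)\ge\|g\|\}$$
is closed, by upper semicontinuity. By Lemmas 1(1) and 3(1),
$$W(z',r/4)\le C\kappa(\delta_0)\quad\text{for }z'\in A,\qquad\Theta(x)\le\|g\|+C\kappa(\delta_0).\tag{11}$$

Fix $z\in\Sigma\cap B(x,r/8)$ and put $s_j=2^{-j}r/16$. We claim that each $B(z,s_j)$ is $(\delta,P_j)$-flat for some $P_j$, with multiplicity $\pm g$.

For $j=0$ take $P_0=P$. The multiplicity is unchanged because $\Sigma\cap B(x,r)\setminus B(z,s_0)$ projects outside a neighbourhood of $Pz$.

Assume the claim for $j$. Let $u_1,\dots,u_m$ be an orthonormal basis of $P_j$, and put $u_0=0$. By the choice of $\delta$, there are $z_0,\dots,z_m\in A\cap B(z,s_j)$ with
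$$|P_j(z_i-z)-s_ju_i/4|\le s_j/(100m).$$
The vectors $v_i=(z_i-z_0)/s_j$ then satisfy $|\sum_{i=1}^m t_iv_i|\ge|t|/8$ for all $t\in\mathbb R^m$. Let $P_{j+1}$ be their span.

By (7), Lemma 1(2) and (11), we have $e_{z,s_j}(z_i)\le C\kappa(\delta_0)$ for all $i$. By (6), $q_{z,s_j}(v)\le C\kappa(\delta_0)|v|^2$ on $P_{j+1}$. Lemma 2(2) now gives
$$\beta(z,s_{j+1},P_{j+1})\le C\kappa(\delta_0)^{1/(m+2)}\le\delta$$
if $\delta_0$ is small, independently of $j$. The multiplicity is $\pm g$ by Lemma 3(4). This proves the claim.

We have also shown that $A$ meets every $B(z,s_j)$, so $z\in A$. Thus $\Theta\ge\|g\|\ge\Theta(x)-C\kappa(\delta_0)$ on $\Sigma\cap B(x,r/8)$. Proposition 4 applies if $\delta_0$ is small. ∎

**Proof of (b).** By (2) and [DZ, Lemma 2.6], for $\mu$-almost every $x\in\Sigma$ there is a plane $P$ such that $\beta(x,r,P)\to0$ and $g(x,r,P)$ is the same for all small $r$. This multiplicity is nonzero, so it has positive gap. By Proposition 5, $x$ is regular. Hence $\mu(\mathrm{Sing})=0$, and the lower bound in (2) gives $\mathcal H^m(\mathrm{Sing})=0$. ∎

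## 6. A packing estimate from entropy

Fix $x_*\in\Sigma$ and $R>0$ with $B(x_*,1000R)\subset U$, and put $K=\Sigma\cap B(x_*,R)$. For $0<\eta\le R$ and $-1\le k\le m-1$, let $\mathcal S^k_\eta$ be the set of $x\in K$ with the following property:

> for every $r\le\eta$, every $(k+1)$-dimensional subspace contains a unit vector $v$ with $q_{x,r}(v)\ge\eta$.

These sets increase as $\eta$ decreases, and $\mathcal S^{-1}_\eta=\emptyset$. They are closed, because $\mu(B(x',r)\setminus B(x,r))\to0$ as $x'\to x$.

**Proposition 6.** *Let $k\ge0$ and $\mathcal S=\mathcal S^k_\eta$. If $x\in K$ and $0<\rho\le r\le\eta$, then every $\rho$-separated set $\mathcal Z\subset\mathcal S\cap B(x,r)$ satisfies*
$$\#\mathcal Z\le C_\eta(r/\rho)^k.$$
*Moreover, $\mathcal S$ is countably $k$-rectifiable.*

*Proof. Step 1: approximating planes.* For $y\in\mathcal S$ and $s\le\eta$ we find an affine $k$-plane $L_{y,s}$ with
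$$\eta\operatorname{dist}(z,L_{y,s})^2\le4s^2e_{y,s}(z)\qquad\text{for all }z\in K.\tag{12}$$
It will matter that $z$ need not lie in $B(y,s)$.

Write $q_{y,s}(v)=\ell_0|v|^2-\langle\mathsf Bv,v\rangle$, where $\ell_0=s^{-m}\mu(B(y,s))$ and $\mathsf B=s^{-m}\int_{B(y,s)}\tau\,d\mu$. The operator $\mathsf B$ is nonnegative and of trace class. Its eigenvalues $\ell_1\ge\ell_2\ge\cdots$ are at most $\ell_0$.

Applying the definition of $\mathcal S$ to the span of the first $k+1$ eigenvectors gives $\ell_0-\ell_{k+1}\ge\eta$. So $q_{y,s}(v)\ge\eta|L^\perp v|^2$, where $L$ is spanned by the first $k$ eigenvectors. Let $z_0$ minimize $e_{y,s}$ on the compact set $K$. By (6), the plane $L_{y,s}=z_0+L$ satisfies (12).

*Step 2: two identities.* Rescale $B(x,r)$ to $B(0,1)$. By (3), $\mathcal Z$ is finite, and we may assume $\#\mathcal Z\ge2$. Let $\zeta$ be uniformly distributed on $\mathcal Z$. Let $\mathbf n$ be an independent standard Gaussian vector in the finite-dimensional space $\operatorname{span}\mathcal Z$, and put $Y_t=t\zeta+\sqrt t\,\mathbf n$. Define functions of $(t,y)$ by
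$$F_z=e^{\langle y,z\rangle-t|z|^2/2},\qquad F=\sum_{z\in\mathcal Z}F_z,\qquad p_z=F_z/F,$$
$$\bar z=\sum_zp_zz,\qquad\mathsf A=\sum_zp_z\,(z-\bar z)\otimes(z-\bar z).$$
Evaluated at $(t,Y_t)$, the quantities $(p_z)$, $\bar z$ and $\mathsf A$ are the conditional law, mean and covariance of $\zeta$ given $Y_t$. Put
$$H(t)=-\mathbb E\sum_zp_z\log p_z,\qquad V(t)=\mathbb E\operatorname{tr}\mathsf A\in(0,1].$$
Then
$$H'=-\tfrac12V,\qquad V'=-\mathbb E\operatorname{tr}(\mathsf A^2).\tag{13}$$

These identities are known from information theory [GSV] and stochastic localization [El]. Here is a proof. The density of $Y_t$ is $F/\#\mathcal Z$ times the centred Gaussian density of covariance $tI$. Also $(\partial_t+\frac12\Delta)F_z=0$, where $\Delta$ is now the Laplacian in $y$. Integration by parts gives $\frac d{dt}\mathbb E f(t,Y_t)=\mathbb E\,\mathcal Lf(t,Y_t)$, where
$$\mathcal Lf=F^{-1}(\partial_t+\tfrac12\Delta)(Ff)=\partial_tf+\tfrac12\Delta f+\langle\bar z,\nabla f\rangle.$$
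We have $\mathcal Lp_z=0$, $\nabla p_z=p_z(z-\bar z)$ and $\nabla\bar z=\mathsf A$. Therefore
$$\mathcal L(p_z\log p_z)=\tfrac12p_z|z-\bar z|^2,\qquad\mathcal L\operatorname{tr}\mathsf A=-\mathcal L|\bar z|^2=-\operatorname{tr}(\mathsf A^2).$$
This proves (13).

Since $H(0+)=\log\#\mathcal Z$ and $H(t)\to0$ as $t\to\infty$,
$$2\log\#\mathcal Z=\int_0^\infty V\,dt.\tag{14}$$

Let $V_\perp(t)$ be the expected sum of all but the $k$ largest eigenvalues of $\mathsf A$. By Cauchy–Schwarz and (13), $(V-V_\perp)^2\le-kV'$. Hence
$$V\le2V_\perp-k(\log V)'.\tag{15}$$

*Step 3: $V_\perp$ is integrable.* Let $t\ge1$ and $s=t^{-1/2}$. Take a maximal $s$-separated set $\mathcal Z_s\subset\mathcal Z$. Let $\hat\zeta$ be the point of $\mathcal Z_s$ nearest to $Y_t/t=\zeta+s\mathbf n$; it is almost surely unique.

Fix $z\in\mathcal Z$ and $y\in\mathcal Z_s$. Let $z'\in\mathcal Z_s$ be nearest to $z$, and put $d=|y-z|$ and $d'=|z'-z|\le s$. If $\zeta=z$ and $\hat\zeta=y$, then $2s\langle\mathbf n,y-z'\rangle\ge d^2-d'^2$. Since $|y-z'|\le d+d'$, the one-dimensional Gaussian tail bound gives
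$$\mathbb P(\hat\zeta=y\mid\zeta=z)\le e^{-(d-d')^2/(8s^2)}.\tag{16}$$

The mean squared distance of a probability measure to any affine $k$-plane is at least the sum of all but the $k$ largest eigenvalues of its covariance. Since $\hat\zeta$ is a function of $Y_t$, it follows that
$$V_\perp(t)\le\mathbb E\operatorname{dist}(\zeta,L_{\hat\zeta,s})^2.$$

For fixed $z$, group the points $y\in\mathcal Z_s$ according to the value of $N=\lceil1+d/s\rceil$. Then $Ns\le4$ and $(d-d')/s\ge N-3$. By (3), each group has at most $CN^m$ points. So (12), (7) and (16) give
$$V_\perp(t)\le C_\eta s^2\sum_{1\le N\le4/s}N^{2m+2}e^{-(N-3)_+^2/8}\;\mathbb E\,E(\zeta,Ns).$$
Since $s^2\,dt=-2\,ds/s$, Lemma 1(2) yields
$$\int_1^\infty V_\perp\,dt\le C_\eta\max_{z\in\mathcal Z}\int_0^4E(z,s)\frac{ds}s\le C_\eta.\tag{17}$$

*Step 4: counting.* If $t\ge\rho^{-2}$, then $\mathcal Z_s=\mathcal Z$ and $d'=0$. Also $V(t)\le\mathbb E|\zeta-\hat\zeta|^2$. By (16) and (3),
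$$\int_{\rho^{-2}}^\infty V\,dt\le8\max_{z\in\mathcal Z}\sum_{y\in\mathcal Z}e^{-|y-z|^2/(8\rho^2)}\le C.$$

Since $V$ decreases, the set $I=\{t\in[1,\rho^{-2}]:V(t)\ge\rho^2\}$ is an interval, possibly empty. By (15), (17) and $V\le1$,
$$\int_IV\,dt\le C_\eta+2k\log(1/\rho).$$
The integrals of $V$ over $[0,1]$ and over $[1,\rho^{-2}]\setminus I$ are each at most 1. Now (14) gives $\log\#\mathcal Z\le k\log(1/\rho)+C_\eta$, which is the packing bound.

*Step 5: rectifiability.* If $k=0$, then $\mathcal S$ is finite. Let $k\ge1$ and $\nu=\mathcal H^k\llcorner\mathcal S$. By the packing bound, $\nu$ is finite and $\nu(B(z,r))\le C_\eta r^k$ for $z\in K$ and $r\le\eta$. Put
$$\beta_\nu(y,r)^2=\inf_L\,r^{-k-2}\int_{B(y,r)}\operatorname{dist}(z,L)^2d\nu(z),$$
where $L$ ranges over affine $k$-planes. For $y\in\mathcal S$, (12) and (7) give
$$\beta_\nu(y,r)^2\le C_\eta r^{-k}\int_{B(y,r)}E(z,2r)\,d\nu(z).$$
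By Fubini's theorem and Lemma 1(2),
$$\int\!\!\int_0^\eta\beta_\nu(y,r)^2\frac{dr}r\,d\nu(y)\le C_\eta\int\!\!\int_0^\eta E(z,2r)\frac{dr}r\,d\nu(z)<\infty.$$
Edelen, Naber and Valtorta [ENV, §2] proved that a bounded subset $\mathcal S$ of a Hilbert space is countably $k$-rectifiable if $\nu=\mathcal H^k\llcorner\mathcal S$ satisfies $\int_0^2\beta_\nu(y,r)^2\frac{dr}r<\infty$ for $\nu$-almost every $y$. The scales $r\geq\eta$ contribute a finite amount because $\nu$ is finite, so their theorem applies. ∎

## 7. The singular set

Let $k$ be as in part (c) of the Theorem.

**Lemma 7.** *For every $\delta>0$ there is $\eta>0$ such that each $x\in K\setminus\mathcal S_\eta^k$ is the centre of a $(\delta,P)$-flat ball for some $P$.*

*Proof.* Suppose that $x_j\in K\setminus\mathcal S^k_{\eta_j}$ are counterexamples, with $\eta_j\to0$. There are radii $r_j\le\eta_j$ and $(k+1)$-dimensional subspaces $L_j$ on which $q_{x_j,r_j}(v)\le\eta_j|v|^2$. By Lemma 1(2) we can choose $s_j\in[\eta_j^{1/(2m)}r_j,\,r_j]$ with
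$$E(x_j,s_j)\le\frac C{|\log\eta_j|},\qquad q_{x_j,s_j}(v)\le\sqrt{\eta_j}\,|v|^2\quad\text{on }L_j.\tag{18}$$
If $k=m-1$, Lemma 2(2) gives a contradiction at once.

So let $k=m-2$ and $G=\mathbb Z$ or $\mathbb Z_2$. Rescale $B(x_j,s_j)$ to $B(0,3)$. Write $T_j$, $\mu_j$ and $\Sigma_j$ for the rescalings of $T$, $\mu\llcorner B(x_j,s_j)$ and $\Sigma\cap B(x_j,s_j)$. We pass to subsequences freely.

*Step 1: the limit is a finite union of half-planes.* By (3), there are integers $n_l$ and sequences $(y_{j,i})_i$ in $\Sigma_j$ whose first $n_l$ terms form a $1/l$-net of $\Sigma_j$, for all $j$ and $l$. Fix an orthonormal basis $(\mathbf e_i)$ of $X$. After an orthogonal transformation depending on $j$, we may assume
$$L_j=L=\operatorname{span}\{\mathbf e_n:n<m\},\qquad y_{j,i}\in\operatorname{span}\{\mathbf e_n:n<m+i\}\quad\text{for }i\le j.$$
Then $\bigcup_j\Sigma_j$ is totally bounded, so $\mu_j$ converges weakly to a measure $\mu_\infty$. In the open ball $O$ of radius 3, the measure $\mu_\infty$ inherits (2), and its support is the set of limit points of the $\Sigma_j$.

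Let $\phi$ be smooth, with bounded first and second derivatives, and supported in a smaller concentric ball. Apply (5) to the fields $\phi v$, for $v\in L$, and $\phi y$. By (18), in the limit
$$\int\partial_v\phi\,d\mu_\infty=0,\qquad\int\big(m\phi+\langle\nabla\phi,y\rangle\big)\,d\mu_\infty=0.$$
So within $O$ the measure $\mu_\infty$ is invariant under translations along $L$ and homogeneous of degree $m$. Its support in $O$ therefore agrees with a union $\mathcal B$ of distinct half-planes $H_i=L+[0,\infty)u_i$, where the $u_i\perp L$ are unit vectors. By (2), there are finitely many of them, there is at least one, and $\mu_\infty\le C\mathcal H^m\llcorner\mathcal B$ in $O$.

*Step 2: the limit carries a minimizing chain.* Let $P_i=L+\mathbb Ru_i$. For a large constant $N$ put
$$f(y)=Ly+\sum_i\Big[\min\big\{\langle y,u_i\rangle,\ 2\langle y,u_i\rangle-N|P_i^\perp y|\big\}\Big]_+u_i.$$
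If $N$ is large enough, at most one term of the sum is nonzero at each point. So $f$ is a Lipschitz retraction onto $\mathcal B$. It satisfies $|f(y)|\le|y|$, and $f=P_i$ near each point of $H_i\setminus L$. By Step 1, $\sup_{\Sigma_j\cap B(0,2)}|f(y)-y|\to0$.

By slicing and Fatou's lemma, there is a ball $B=B(0,s)$ with $1<s<2$ such that the cycles $\partial(T_j\llcorner B)$ are rectifiable with bounded mass. Put $T_j'=f_\#(T_j\llcorner B)$. This chain has no boundary in $B(0,s-o(1))$. By constancy, it has a constant coefficient on each $H_i$ in that ball. These coefficients are bounded, so we may assume that they equal elements $g_i$ independent of $j$.

Put $T_\infty=\sum_ig_i[\![H_i\cap B]\!]$. Since $\mu_\infty(\partial B)=0$, we have $\mathbf M(T'_j-T_\infty)\to0$. The homotopy from $f$ to the identity gives chains $J_j$ in $B$ with $\partial(T_j'+J_j)=\partial(T_j\llcorner B)$ and $\mathbf M(J_j)\to0$. Hence (4) gives
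$$\mu_\infty(B)\le\mathbf M(T_\infty+S)\qquad\text{for every cycle $S$ supported in }B.\tag{19}$$

Let $y\in H_i\setminus L$ be interior to $B$, and take $y_j\in\Sigma_j$ converging to $y$. For small fixed $t$, the balls $B(y_j,t)$ are rescalings of $(o(1),P_i)$-flat balls. Their multiplicity is $\pm g_i$, since $f=P_i$ on them. Lemma 3(1) gives
$$(t/4)^{-m}\int\varphi_{y,t/4}\,d\mu_\infty=\|g_i\|.$$
Therefore $g_i\neq0$ and $\mu_\infty\llcorner B=\|T_\infty\|$. By (19), $T_\infty$ minimizes mass in $B$.

*Step 3: the limit is a plane.* Orient the $H_i$ so that they induce the same orientation on $L$. Since $T_\infty$ has no boundary near $0$, we have $\sum_ig_i=0$.

Suppose $\mathcal B$ is not a plane. Then there are two indices, say 1 and 2, with $u_1+u_2\neq0$, and with $g_1>0>g_2$ if $G=\mathbb Z$. The wedge $T_\wedge=[\![H_1\cap B]\!]-[\![H_2\cap B]\!]$ satisfies
$$\mathbf M(T_\infty)=\mathbf M(T_\wedge)+\mathbf M(T_\infty-T_\wedge),$$
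so it also minimizes mass in $B$. But the first variation of its area is $Y\mapsto-\int_L\langle Y,u_1+u_2\rangle\,d\mathcal H^{m-1}$, which is not zero.

So $\mathcal B$ is a plane. Then $\beta(x_j,s_j/3)\to0$, contradicting the choice of $x_j$. ∎

**Proof of (c).** Let $x\in K$ belong to none of the sets $\mathcal S^k_{1/n}$. By Lemma 7, $x$ is the centre of $(\delta_j,P_j)$-flat balls with $\delta_j\to0$. By Lemma 3, their multiplicities $g_j$ are nonzero and $\|g_j\|\to\Theta(x)$. If $\Theta(x)\notin\mathcal C_G$, then $\liminf\gamma(g_j)>0$, and $x$ is regular by Proposition 5. Thus
$$\{x\in K\cap\mathrm{Sing}:\Theta(x)\notin\mathcal C_G\}\subset\bigcup_n\mathcal S^k_{1/n}.$$
Countably many sets $K$ cover $\Sigma$, so Proposition 6 gives rectifiability.

Now let $\Theta(x_*)<\theta'<\theta<\inf\mathcal C_G$. By the definition of $\mathcal C_G$ and compactness of $[0,\theta]$, there is $\gamma_0>0$ such that $\gamma(g)\ge\gamma_0$ whenever $0<\|g\|\le\theta$.

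Lemma 1(1) gives $\Theta(x,r)\le\Theta(x,r_1)+C\Omega(r_1)$ for $r\le r_1$, and $\Theta(\cdot,r_1)$ is continuous. So we can choose $R$ such that $\Theta(x,r)\le\theta'$ for all $x\in K$ and $r\le R$.

If $\delta$ is small, Lemma 3(1) shows that every $(\delta,P)$-flat ball centred in $K$ has a multiplicity of norm at most $\theta$. Its centre is then regular, by Proposition 5. Lemma 7 gives $K\cap\mathrm{Sing}\subset\mathcal S^k_\eta$ for a single $\eta>0$. Cover $K$ by finitely many balls of radius $\eta$ and apply Proposition 6. ∎

## 8. Sharpness

Embed $\mathbb R^{m+1}$ in $X$, and write $[\![u]\!]$ for the oriented graph of a function $u$ over $[-1,1]^m$. Since $P_\#S=0$ for a cycle $S$ supported in a ball, (1) holds in $B=B(x,r)$ whenever some $m$-plane $P$ satisfies
$$\mathbf M(T\llcorner B)\le(1+\xi(r))\,\mathbf M(P_\#(T\llcorner B)).\tag{20}$$
The first three examples adapt those of [DZ, §6] to arbitrary groups.

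**The exponent $\alpha/2$.** Let $u\in C^{1,\alpha/2}$ and $g\neq0$. In a small ball, project the graph onto its tangent plane at one of its points in that ball. This projection is injective there, with Jacobian at least $1-Cr^\alpha$. So $g[\![u]\!]$ is $Cr^\alpha$-minimal. Taking for $u$ a primitive of a Weierstrass function of one coordinate gives a graph that has no better Hölder exponent on any open set.

**Discreteness is necessary.** Let $G$ be any nondiscrete group and $\xi$ any positive gauge. Take distinct numbers $h_1,h_2,\dots$ dense in $[0,1]$. For $l\ge2$ put
$$d_l=\min_{i<l}|h_i-h_l|,\qquad\epsilon_l=\min\{\tfrac14,\tfrac18\xi(d_l/2)\}.$$
Choose nonzero elements $g_l$ with $\|g_l\|\le\epsilon_l\|g_{l-1}\|$. Let $T=\sum_lg_l[\![h_l]\!]$, a sum of horizontal sheets.

Suppose a vertical line meets, inside a ball of radius $r$, the sheets with indices in a set $I$ with at least two elements. Let $i<l$ be the two smallest. Then $d_l\le2r$ and $\sum_{j\ge l}\|g_j\|\le2\epsilon_l\|g_i\|$. Hence
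$$\sum_{j\in I}\|g_j\|\le\frac{1+2\epsilon_l}{1-2\epsilon_l}\Big\|\sum_{j\in I}g_j\Big\|\le(1+\xi(r))\Big\|\sum_{j\in I}g_j\Big\|.$$
Integrating gives (20) with $P=\mathbb R^m$. The support of $T$ is $[-1,1]^m\times[0,1]$, which has no regular point.

**Equality in the triangle inequality.** Suppose $\|a+b\|=\|a\|+\|b\|$ with $a,b\ne0$. Choose a smooth $u\ge0$ on $\mathbb R^m$, with bounded second derivatives, whose zero set in $(-1,1)^m$ is nowhere dense and has positive measure. Then $|\nabla u|^2\le Cu$. Put $T=a[\![0]\!]+b[\![u]\!]$.

A small ball that meets only one graph satisfies (20) with $\xi=Cr$, as in the first example. In a ball that meets both graphs, $|\nabla u|^2\le Cr$ along the upper one. The vertical projection causes no cancellation of mass, so (20) again holds with $\xi=Cr$. Every zero of $u$ in the open cube is a singular point. Hence $\mathcal H^m(\mathrm{Sing})>0$.

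**The dimensions in Corollary 1.** These are attained by classical minimizing cones, restricted to a ball. For $\mathbb Z_3$, take three half-planes meeting at $120^\circ$ along $\mathbb R^{m-1}$. For $\mathbb Z_2$, take the product of $\mathbb R^{m-2}$ with two orthogonal 2-planes in $\mathbb R^4$. By orthogonal projection, they remain minimizing in any larger Hilbert space.

## References

[Al] F. J. Almgren, *Almgren's Big Regularity Paper*, World Scientific, 2000.

[ADS] L. Ambrosio, C. De Lellis, T. Schmidt, Partial regularity for mass-minimizing currents in Hilbert spaces, *J. reine angew. Math.* 734 (2018), 99–144.

[Bo] E. Bombieri, Regularity theory for almost minimal currents, *Arch. Rational Mech. Anal.* 78 (1982), 99–130.

[CN] J. Cheeger, A. Naber, Quantitative stratification and the regularity of harmonic maps and minimal currents, *Comm. Pure Appl. Math.* 66 (2013); arXiv:1107.3097.

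[DGS] G. De Philippis, C. Gasparetto, F. Schulze, A short proof of Allard's and Brakke's regularity theorems, *Int. Math. Res. Not.* (2024), 7594–7613.

[DH1] T. De Pauw, R. Hardt, Rectifiable and flat $G$ chains in a metric space, *Amer. J. Math.* 134 (2012), 1–69.

[DH2] T. De Pauw, R. Hardt, Some basic theorems on flat $G$ chains, *J. Math. Anal. Appl.* 418 (2014).

[DS] F. Duzaar, K. Steffen, Optimal interior and boundary regularity for almost minimizers to elliptic variational integrals, *J. reine angew. Math.* 546 (2002).

[DZ] T. De Pauw, R. Züst, Partial regularity of almost minimizing rectifiable $G$ chains in Hilbert space, *Amer. J. Math.* 141 (2019), 1591–1705; arXiv:1602.06941.

[El] R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* 23 (2013).

[ENV] N. Edelen, A. Naber, D. Valtorta, Effective Reifenberg theorems in Hilbert and Banach spaces, *Math. Ann.* 374 (2019); arXiv:1806.01250.

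[Fe] H. Federer, The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension, *Bull. Amer. Math. Soc.* 76 (1970).

[GSV] D. Guo, S. Shamai, S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inform. Theory* 51 (2005).

[NV] A. Naber, D. Valtorta, The singular structure and regularity of stationary varifolds, *J. Eur. Math. Soc.* 22 (2020), 3305–3382.

[O] OpenAI, A codimension-one bound for the singular set of a stationary integral varifold, preprint, 2026, github.com/openai/math.

[Si] L. Simon, Rectifiability of the singular sets of multiplicity 1 minimal surfaces and energy minimizing maps, *Surveys in Differential Geometry* II (1995), 246–305.

[Wh] B. White, On the fundamental regularity theorem for mass-minimizing flat chains, arXiv:2408.04083.
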